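# PSL(2,ℂ), the exponential and normal forms beyond the tame case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a uniqueness result for Panazzolo's normal forms in the groupoid of germs generated by $\mathrm{PSL}(2,\mathbb C)$ and the exponential. It places no condition on the Möbius letters, and asks only that no rational exponent have numerator or denominator $2$, $3$, $4$ or $5$. The main step is an analogue of Cohen's theorem on translations and rational powers, with arbitrary Möbius maps in place of translations. We give consequences for (1) affine maps and negative powers, (2) flows in generalized Witt algebras, and (3) groups of homeomorphisms of the circle.

## 1 Introduction

### 1.1 Normal forms

We follow the terminology of [P]. Let $\mathcal G$ be the groupoid of germs of local biholomorphisms of $\mathbb P^1(\mathbb C)$ generated by the Möbius maps and the exponential. A *path* $g$ is a finite word of composable germs, and $\varphi(g)$ is their composite. We write $\mathbf e$ for a germ of the exponential, $\mathbf l$ for a germ of the principal logarithm, and
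$$\mathbf t_a(z)=z+a,\qquad \mathbf s_\alpha(z)=\alpha z,\qquad \mathbf p_\alpha=\mathbf e\,\mathbf s_\alpha\,\mathbf l .$$
Thus $\mathbf p_\alpha$ is a branch of $z^\alpha$. Put
$$H_0=\{z\mapsto \pm z+a\},\qquad H_1=\{z\mapsto \alpha z^{\pm1}\},\qquad \Omega=\{\operatorname{Re}\alpha>0\}\cup i\mathbb R_{>0}.$$
Let $T_0,T_1$ be the right transversals of $H_0,H_1$ in $\mathrm{PSL}(2,\mathbb C)$ chosen in [P, Remark 1.2]. We only need to know that $T_0$ contains the $\mathbf s_\alpha$ with $\alpha\in\Omega$, and that $T_1$ contains all the $\mathbf t_a$.

**Definition 1.1** ([P]). A *normal form* is a path $g_0h_1g_1\cdots h_ng_n$, $n\ge0$, such that:

- $g_0\in\mathrm{PSL}(2,\mathbb C)$;
- for each $i\geq1$, either $h_i=\mathbf e$ and $g_i\in T_0$, or $h_i=\mathbf l$ and $g_i\in T_1$;
- the subwords $\mathbf e\,1\,\mathbf l$ and $\mathbf l\,1\,\mathbf e$ do not occur.

Grouping each subword $\mathbf e\,\mathbf s_\alpha\mathbf l$ into one letter, we write a normal form as
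$$g=\theta_0\gamma_1\theta_1\cdots\gamma_r\theta_r,\qquad \theta_i\in \mathrm{PSL}(2,\mathbb C),\quad \gamma_i\in\{\mathbf e,\mathbf l\}\cup\{\mathbf p_\alpha:\alpha\in\Omega\setminus\{1\}\}.\tag{1}$$
The numbers $\alpha$ which occur are the *exponents* of $g$. If all the $\gamma_i$ are powers with rational exponent, $g$ is an *algebraic path* of length $r$. It is of *affine type* if moreover $\theta_0,\dots,\theta_{r-1}$ are affine.

In general, the $\gamma_i$ which are not rational powers are called *transcendental letters*, and their number is the *height* of $g$. They cut $g$ into maximal algebraic subpaths. We call such a subpath $a$ *critical* if it stands between two transcendental letters in one of the following positions:

- (A) $\mathbf e\,a\,\mathbf l$;
- (M) $\gamma\,a\,\gamma'$, with $\gamma\ne\mathbf e$ and $\gamma'\neq\mathbf l$.

A normal form is *tame* if it is an algebraic path of affine type, or if it has positive height and all its critical subpaths are of affine type.

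Panazzolo [P] proved that every germ of $\mathcal G$ has a normal form, and that a tame normal form other than $1$ never defines the identity. The restriction to affine type comes from a theorem of Cohen [C] used in the proof. The non-tame case is left open in [P], where it is related to difficult questions about imprimitive coverings of the sphere. We show that the obstruction comes only from a few small degrees.

**Definition 1.2.** A complex number is *exceptional* if it equals $\pm m/n$, where $m,n$ are coprime positive integers and one of them lies in $\{2,3,4,5\}$. A normal form is *regular* if none of its exponents is exceptional.

A critical subpath is a *pinch* if, for some $q\in\mathbb Q^*$ and some constant $c$, it defines $z\mapsto qz+c$ in position (A), or a branch of $z\mapsto cz^q$ in position (M).

For example, $6$, $1/8$, $9/10$ and all irrational numbers are non-exceptional.

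**Main Theorem.**

1. *The mapping $\varphi$ is injective on the set of regular normal forms.*
2. *A normal form of positive height with no pinch defines a transcendental germ, whatever its exponents.*
3. *Let $a$ be an algebraic path which has at most one exceptional exponent, or which is of affine type. Then $a$ is never a pinch, and it defines a Möbius germ only if it has length $0$.*

The affine case of (3) is due to Cohen and Panazzolo, and it is the only place where we use Cohen's theorem. We include it so that (2) and (3) contain the result of [P] on tame forms.

**Example 1.3.** Some restriction is needed in (1). The map $J(z)=z+1/z$ satisfies $\frac{J-2}{J+2}=\big(\frac{z-1}{z+1}\big)^2$. Hence the identity $J(z^2)=J(z)^2-2$ gives two different algebraic paths $a,a'$, each with exponents $2,2$, which define the same germ.

**Remarks 1.4.** (1) The result on tame forms is stated in [P] as injectivity of $\varphi$. It must be read in the sense recalled above, since the tame forms $a\,\mathbf l$ and $a'\,\mathbf l$ obtained from Example 1.3 define the same germ. Part (1) of our theorem is injectivity in the literal sense.

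(2) We do not describe all relations in $\mathcal G$, and we do not know whether $3$, $4$ and $5$ must be excluded in part (1). The degree formula on which the proof rests fails for each of $2$, $3$ and $4$ (Example 3.3).

(3) The idea of studying a word through a tower of radical extensions goes back to White [W], and was developed in [AGM] and [C]. The use of Ax's theorem [A] for the transcendental letters comes from [P]. Our treatment of non-affine letters combines a Kummer-theoretic induction with a lemma on two rotations of the sphere. That lemma uses Tits's device of changing the absolute value [T]. A related irreducibility problem, for $f(X)-g(Y)$ with $f,g$ polynomials, is solved in [BKN]; we do not use that work.

### 1.2 Negative powers and affine maps

Let $R$ be a subgroup of $\mathbb C^*$, and let $\mathcal G_{\mathrm{Aff},R}$ be the groupoid generated by the affine maps and the branches of $z^r$, $r\in R$. The conclusion of the next theorem was proved by Cohen for $R=\mathbb Q_{>0}$, and by Panazzolo when $R\cap\mathbb Q_{<0}=\emptyset$ [P, Theorem 1.7]. Our hypothesis allows negative rational exponents, for instance $R=(-6)^{\mathbb Z}$.

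**Theorem 1.5.** *Suppose that $R$ contains neither $-1$ nor an exceptional number. Then every germ of $\mathcal G_{\mathrm{Aff},R}$ is defined by exactly one path*
$$g_0\,\mathbf p_{r_1}\mathbf t_{a_1}\cdots\mathbf p_{r_n}\mathbf t_{a_n},\qquad n\ge0,$$
*with $g_0$ affine, $r_i\in R\setminus\{1\}$, and $a_i\ne0$ for $i<n$.*

### 1.3 Flows in generalized Witt algebras

For $g\in\mathbb C^*$, the time $a$ flow of $z^{g+1}\partial/\partial z$ is $\Phi_{a,g}(z)=(z^{-g}-ag)^{-1/g}$. Theorem 1.10 of [P] rules out relations among these flows when no ratio of consecutive indices $g$ lies in $\mathbb Q_{<0}\cup\{1\}$. Negative rational ratios can be allowed as follows.

**Theorem 1.6.** *Let $n\ge1$ and $a_i,g_i\in\mathbb C^*$ for $1\le i\le n$. If no ratio $g_{i+1}/g_i$ is $\pm1$ or exceptional, then no branch of $\Phi_{a_1,g_1}\cdots\Phi_{a_n,g_n}$ is the identity.*

### 1.4 Amalgams in $\mathrm{Homeo}(\mathbb P^1(\mathbb R))$

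For $r>0$, the map $P_r(x)=\operatorname{sign}(x)|x|^r$ is a homeomorphism of $\mathbb P^1(\mathbb R)$. It normalizes $N=\{x\mapsto cx^{\pm1}:c\in\mathbb R^*\}$.

**Theorem 1.7.** *Let $R\subset\mathbb R_{>0}$ be a multiplicative subgroup containing no exceptional number. Then $\mathrm{PGL}(2,\mathbb R)$ and the maps $P_r$, $r\in R$, generate the amalgamated product*
$$\mathrm{PGL}(2,\mathbb R)\ *_N\ (N\rtimes R).$$

For example, this gives a presentation of the group generated by $\mathrm{PGL}(2,\mathbb R)$ and $x\mapsto x^n$, for every odd $n\ge7$.

## 2 Formal theory: the graph of fields and axes

In this section we turn normal forms into walks in a graph, and state the result on its cycles that underlies the theorems above.

### 2.1 Fields and axes

A *rational field* is a field $K=\mathbb C(x)$ with $x\notin\mathbb C$. We regard it as the function field of a Riemann sphere, the *sphere of $K$*. A generator $x$ is a *coordinate*, and its zero and pole are its *ends*.

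Fix $p\in\mathbb P^1(\mathbb C)$, and let $\mathcal M$ be the field of meromorphic germs at $p$. An *axis* is a space $[u]=\mathbb Cu+\mathbb C$, where $u$ is a non-constant holomorphic germ at $p$. Let $X$ be the bipartite graph whose nodes are the rational subfields of $\mathcal M$ and the axes, where $[u]$ is joined to
$$\mathbb C(u)\qquad\text{and}\qquad \mathbb C(e^{\lambda u}),\quad\lambda\in\mathbb C^*.$$

On the sphere of $\mathbb C(u)$, the form $du$ has one double pole. On the sphere of $\mathbb C(e^{\lambda u})$, it has two simple poles, at the ends of $e^{\lambda u}$, with residues $\pm1/\lambda$. This has two consequences.

- An axis adjacent to $K$ is determined by its set of poles on the sphere of $K$.
- The neighbours of $[u]$ listed above are distinct, except that $\lambda$ and $-\lambda$ give the same field.

A *walk* is an edge path in $X$ without backtracking. A *step* is a walk $K,[u],K'$. The step is *algebraic* if $K=\mathbb C(e^{\lambda u})$ and $K'=\mathbb C(e^{\mu u})$ with $\mu/\lambda\in\mathbb Q$. It is *exceptional* if moreover $\mu/\lambda$ is exceptional. A *cycle* is a closed walk of positive length with no other repetition of nodes; its steps are read cyclically.

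### 2.2 The walk of a normal form

Let $g$ be a normal form (1) with source $p$. The letter $\gamma_i$ has *input* $y=\varphi(\theta_i\gamma_{i+1}\cdots\theta_r)$ and *output* $\gamma_i\circ y$. According as $\gamma_i$ is $\mathbf e$, $\mathbf l$ or $\mathbf p_\alpha$, this pair has the form
$$(u,e^u),\qquad(e^u,u),\qquad(e^u,e^{\alpha u}).$$
So $\gamma_i$ defines a step $\mathbb C(y),[u],\mathbb C(\gamma_i\circ y)$.

**Lemma 2.1.** *The steps of $\gamma_r,\dots,\gamma_1$ form a walk from $\mathbb C(z)$ to $\mathbb C(\varphi(g))$. This walk and the germ $\varphi(g)$ determine $g$.*

*Proof.* In the input coordinate, the set of poles of $du$ is $\{\infty\}$ for $\mathbf e$, and $\{0,\infty\}$ for the other letters. In the output coordinate it is $\{\infty\}$ for $\mathbf l$, and $\{0,\infty\}$ for the other letters. So $\gamma_i$ and $\gamma_{i+1}$ can have the same axis only in two cases:

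- $\gamma_i=\mathbf e$, $\gamma_{i+1}=\mathbf l$, and $\theta_i\in T_0$ is affine, hence a scaling;
- $\gamma_i\ne\mathbf e$, $\gamma_{i+1}\ne\mathbf l$, and $\theta_i\in T_1\cap H_1=\{1\}$.

Definition 1.1 and the grouping in (1) exclude both.

We recover $g$ from right to left. Suppose that the letters to the right of $\theta_i$ are known, where $i\ge1$. If the next axis has two poles, they determine $H_1\theta_i$, hence $\theta_i$ and $u$. The next field then determines $\gamma_i$, since $\Omega$ contains only one of $\pm\alpha$. If the next axis has one pole, then $\gamma_i=\mathbf e$. The next field then determines $u$ up to $u\mapsto\pm u+c$, and hence determines $\theta_i\in T_0$. Finally, $\varphi(g)$ determines $\theta_0$. ∎

### 2.3 Cycles

The following theorem is proved in Section 3.

**Theorem 2.2.** *All the steps of a cycle of $X$ are algebraic, and at least three of them are exceptional.*

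Example 1.3 gives a cycle with four exceptional steps.

**Corollary 2.3.** *(a) A walk with at most one exceptional step has no repeated node.*

*(b) Two walks without exceptional steps which have the same initial node and the same final node coincide.*

*Proof.* (a) Otherwise, a shortest closed subwalk of positive length is a cycle. All its steps, except possibly one centred at its base node, are steps of the walk. So it has at most two exceptional steps, contrary to Theorem 2.2.

(b) By (a), neither walk repeats a node. If they differ, follow the first from the node where they separate until it meets the second again, and return along the second. This is a cycle, and at most two of its steps belong to neither walk. Again this contradicts Theorem 2.2. ∎

## 3 From cycles to field extensions

### 3.1 Chains and their Cohen fields

In Subsections 3.1–3.4 we work in an algebraic closure $\mathbb K$ of a rational field. Automorphisms are $\mathbb C$-linear and are extended to $\mathbb K$ when needed.

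**Definition 3.1.** A *chain* of length $r\ge0$ is a sequence of rational fields $K_0,\dots,K_r$ with
$$K_{i-1}=\mathbb C(t_i^{\,n_i}),\qquad K_i=\mathbb C(t_i^{\,m_i})\qquad(1\le i\le r),$$
where $t_i\in\mathbb K$ and $m_i,n_i$ are coprime positive integers, not both $1$. For $0<i<r$ we require that the coordinates $t_i^{m_i}$ and $t_{i+1}^{n_{i+1}}$ of $K_i$ have different pairs of ends. The chain is *regular* if no $m_i$ or $n_i$ lies in $\{2,3,4,5\}$.

A walk made of algebraic steps gives a chain. Subchains and reverses of regular chains are regular. The field $K_{i-1}K_i=\mathbb C(t_i)$ is ramified over at least one of $K_{i-1},K_i$, exactly at the ends of $t_i$. So these two fields determine $t_i$ up to $t_i\mapsto ct_i^{\pm1}$.

As in [P], we call $M=K_0K_1\cdots K_r$ the *Cohen field*. If $j$ is the first index with $n_j>1$, we call $t=t_j$ the *first root* of the chain, $n=n_j$ its *index*, and $t^n\in K_{j-1}\subset K_0$ its *radicand*. If there is no such index, then $M=K_0$, and we put $t=1$, $n=1$.

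**Theorem 3.2.** *Let $K_0,\dots,K_r$ be a regular chain, with Cohen field $M$ and first root $t$ of index $n$.*

*(a) $[M:K_0]=n_1\cdots n_r$.*

*(b) Let $\ell$ be a prime, and let $y\in M\setminus K_0$ satisfy $y^\ell\in K_0$. Then $\ell$ divides $n$, and $y\in K_0^*\,t^{(n/\ell)\mathbb Z}$.*

*(c) If $r\ge1$, then $K_0\ne K_r$.*

*(d) The extension $M/K_0K_r$ is Galois, with group of exponent at most $2$. It is trivial if all the $n_i$ are odd.*

*(e) We have $t^2\in K_0K_r$ and $[K_0K_r:K_0]\ne2$.*

**Example 3.3.** Let $x^n+y^n=1$. For $n=2$ and $n=3$ respectively,
$$2(1-x)(1-y)=(1-x-y)^2,\qquad 3(x+y)(1-x)(1-y)=(x+y-1)^3.$$
Let $\omega$ be a primitive cube root of unity. For $n=2,3,4$ respectively, put
$$h(x)=1-x,\qquad h(x)=\frac{1-x}{1-\omega x},\qquad h(x)=\frac{1-x}{1+x}.$$
Then $h(x)h(y)$ is a square or a cube in $\mathbb C(x,y)$. For $n=3$, apply the second identity to $(x,y)$ and $(\omega x,\omega y)$. For $n=4$, apply the first to $(x^2,y^2)$. Therefore (a) fails for the chain
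$$\mathbb C(h(x)^{1/6}),\quad\mathbb C(x),\quad\mathbb C(x^n),\quad\mathbb C(y),\quad\mathbb C(h(y)^{1/6}).$$

### 3.2 Three lemmas

A *rotation* is a non-identity Möbius map of finite order. We shall often use the following elementary fact.

> (R) If a rotation preserves a pair of points other than its pair of fixed points, then it is an involution and exchanges these two points.

**Lemma 3.4.** *Let $\tau$ be a rotation of order $n\ge6$ and let $\ell$ be a prime. Let $D:\mathbb P^1(\mathbb C)\to\mathbb Z/\ell$ have finite support $S$ and satisfy*
$$D(\tau^2x)-2D(\tau x)+D(x)=0\qquad\text{for all }x.\tag{2}$$

*(a) If $S$ contains a point not fixed by $\tau$, then $|S|\ge3$.*

*(b) If $|S|\ge3$, then every rotation $\sigma$ of order at least $6$ which preserves $S$ has the same fixed points as $\tau$.*

We postpone the proof to Subsection 3.6.

**Lemma 3.5.** *In a regular chain, suppose that $k<r$ and that $n_i=1$ for $k<i<r$. Then $v=t_r^{n_r}$ has a simple zero or pole on the sphere of $K_k$. If $k<r-1$, it has at least six.*

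*Proof.* This is clear for $k=r-1$. Otherwise $K_k\supset\dots\supset K_{r-1}$ is a tower of coverings of degree at least $6$, each with two branch points. One of the ends of $v$ is not a branch point of $K_{r-2}/K_{r-1}$, so it has at least six unramified preimages. At each later covering, at least four of the simple zeros and poles are not branch points, and the same argument applies. ∎

**Lemma 3.6.** *Let $K_0,\dots,K_r$ be a regular chain and let $\psi$ be an automorphism with $\psi K_r=K_r$. Then either $\psi K_i=K_i$ for all $i$, or $K_0$ and $\psi K_0$ are the extremities of a regular chain of positive length.*

*Proof.* Let $i$ be minimal such that $\psi K_j=K_j$ for all $j\ge i$, and suppose that $i>0$. If the coordinates $t_i^{m_i}$ and $\psi(t_i)^{m_i}$ of $K_i$ had the same ends, we would have $\psi(t_i)=ct_i^{\pm1}$, and so $\psi K_{i-1}=K_{i-1}$. Hence their pairs of ends differ, and
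$$K_0,\dots,K_{i-1},K_i,\psi K_{i-1},\dots,\psi K_0$$
is a regular chain. ∎

### 3.3 The proof of Theorem 3.2

*Proof of (a) and (b).* We use induction on $r$, for all regular chains at once. The case $r=0$ is trivial. Let $r\geq1$, and put $M'=K_0\cdots K_{r-1}$ and $v=t_r^{n_r}$, so that $M=M'(t_r)$. If $n_r=1$, then $M=M'$ and the induction hypothesis applies. So assume that $n_r\ge6$.

We use Kummer theory in the following form. If $v$ is not an $\ell$-th power in $M'$ for any prime $\ell$, then $[M:M']=n_r$. In that case, any $y\in M^*$ with $y^\ell\in M'$ is an eigenvector of the Galois group, so
$$y\in M'\qquad\text{or}\qquad \ell\mid n_r\ \text{ and }\ y\in M'^*\,t_r^{\,bn_r/\ell}\ \text{ with }0<b<\ell.\tag{3}$$

If $n_1=\dots=n_{r-1}=1$, then $M'=K_0$, and $v$ has a simple zero or pole by Lemma 3.5. Both assertions follow.

Otherwise, let $k<r$ be the largest index with $n_k>1$. Then $v\in K_{r-1}\subset K_k$ and $M'=K_0\cdots K_k$. We claim that
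$$v\notin K_0^*\,(M'^*)^\ell\qquad\text{for every prime }\ell.\tag{4}$$
The claim gives $[M:M']=n_r$, hence (a). It also excludes the second alternative in (3) when $y^\ell\in K_0$. So (b) follows from the induction hypothesis.

To prove (4), apply (a) to the subchains ending at $K_{k-1}$ and at $K_k$. They show that $M'=(K_0\cdots K_{k-1})(t_k)$ has degree $n_k$ over $K_0\cdots K_{k-1}$. Let $\tau$ generate the Galois group of this extension. It multiplies $t_k$ by a primitive $n_k$-th root of unity. So it acts on the sphere of $K_k$ as a rotation of order $n_k\ge6$, fixing the ends of $t_k^{m_k}$.

Suppose that $v=hy^\ell$, with $h\in K_0$ and $y\in M'$. Then $(\tau y/y)^\ell=\tau v/v$ lies in $K_k$. Apply (b) to the reversed chain $K_k,\dots,K_0$, which has length $k<r$ and Cohen field $M'$. If $f$ is the radicand of that chain, we obtain
$$\tau v/v\in f^{\mathbb Z}\,(K_k^*)^\ell.$$
The divisor of $f$ is $\tau$-invariant. Indeed, $f=t_k^{m_k}$ if $m_k>1$, and $f\in K_{k-1}$ if $m_k=1$. Consequently the divisor $D$ of $v$ on the sphere of $K_k$, reduced modulo $\ell$, satisfies (2).

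If $k=r-1$, the support of $D$ consists of the two ends of $v$, which are not both fixed by $\tau$. This contradicts Lemma 3.4(a).

If $k<r-1$, then $K_k=\mathbb C(t_{k+1})$ and $v\in\mathbb C(t_{k+1}^{m_{k+1}})$, with $m_{k+1}\ge6$. So $D$ is invariant under a rotation of order $m_{k+1}$ fixing the ends of $t_{k+1}$. This pair is not the pair of fixed points of $\tau$. The support of $D$ has at least six points by Lemma 3.5, and this contradicts Lemma 3.4(b). The claim is proved.

*Proof of (c).* Suppose that $K_0=K_r$ with $r\ge1$. Choose a coordinate $x$ of this field whose pair of ends differs from those of $t_1^{n_1}$ and of $t_r^{m_r}$, and put $P=\mathbb C(x^{1/6})$. Then $P,K_0,\dots,K_r,P$ is a regular chain. By (a), adjoining its last term multiplies the degree of the Cohen field by $6$. This is absurd, since the last term equals the first.

*Proof of (d) and (e).* Let $\psi$ fix $K_0K_r$ pointwise. By Lemma 3.6 and (c), it preserves every $K_i$. Hence $M/K_0K_r$ is Galois. For $0<i<r$, the map $\psi$ preserves two different pairs of ends on the sphere of $K_i$, so $\psi^2$ fixes at least three points of it. Thus $\psi^2=1$ on $M$.

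If $\psi$ is trivial on $K_{i-1}$, then $\psi t_i=\xi t_i$ with $\xi^{n_i}=\xi^2=1$. When all the $n_i$ are odd, induction on $i$ gives $\psi=1$ on $M$. This proves (d).

The same remark gives $\psi t=\pm t$ for the first root, so $t^2\in K_0K_r$. If $n=1$, then $K_0K_r=K_0$. Otherwise $[K_0(t):K_0]=n\geq6$ by (a), so $t^2$ has degree at least $3$ over $K_0$. This proves (e). ∎

Applying (a) to reversed chains, we also obtain the following.

> (G) For a regular chain $K_0,\dots,K_r$ with $r\ge1$, some automorphism fixes $K_1\cdots K_r$ pointwise and multiplies $t_1$ by a primitive $m_1$-th root of unity.

### 3.4 Algebraic cycles

**Proposition 3.7.** *A cycle of $X$ whose steps are all algebraic has at least three exceptional steps.*

*Proof.* Suppose not. A cycle has at least two steps, so we can choose two steps which include all the exceptional ones.

Write the fields of the first chosen step as $\mathbb C(x^n)$ and $\mathbb C(x^m)$, with $m,n$ coprime, and insert $P=\mathbb C(x^{1/6})$ between them. It has degrees $6n$ and $6m$ over them. Insert a field $Q$ in the second chosen step in the same way. The two halves of the cycle become regular chains
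$$P,K_1,\dots,K_{r-1},Q\qquad\text{and}\qquad P,K'_1,\dots,K'_{s-1},Q,$$
with $r,s\ge2$, $K_1=\mathbb C(x^n)$ and $K_1'=\mathbb C(x^m)$. We use primes for the data of the second chain. Consider the coordinates
$$f=t_2^{\,n_2}\ \text{ of }K_1,\qquad f'=(t_2')^{n_2'}\ \text{ of }K_1'.$$

**Step 1.** *After exchanging the chains if necessary, $K_1=\mathbb C(x^2)$, $K_1'=\mathbb C(x)$, and the ends of $f'$ are $x=\pm x_0$ for some $x_0\in\mathbb C^*$.*

By (G), some automorphism fixes $Q$, preserves $P$, and multiplies $x$ by a primitive $n$-th root of unity. By Lemma 3.6 and Theorem 3.2(c), it preserves every field of the second chain. It therefore preserves the pair of ends of $f'$, and it acts on $K_1'$ with order $n$. By (R), $n\le2$, and if $n=2$ it exchanges these ends. Symmetrically, $m\le2$. Since $m\neq n$, we may assume that $n=2$ and $m=1$.

**Step 2.** *We have $m_2=m_2'=1$.*

Suppose that $m_2\ge6$. By (G), some automorphism $\sigma$ fixes $Q$ and acts on $K_1$ as a rotation of order $m_2$ fixing the ends of $f$. By (R), it does not preserve the pair of branch points of $K_1'/K_1$. So $K_1'$ and $\sigma K_1'$ are distinct quadratic extensions of $K_1$, and their compositum has degree $2$ over $K_1'$. By Lemma 3.6, applied to $K_1',\dots,Q$, they are also the extremities of a regular chain. This contradicts Theorem 3.2(e).

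Suppose that $m_2'\ge6$. Then some $\sigma$ fixes $Q$ and acts on $K_1'$ as a rotation of order $m_2'$ fixing $\pm x_0$. It does not preserve the pair $\{0,\infty\}$ of ramification points of $K_1'/K_1$. So $\sigma K_1\ne K_1$, and the compositum $K_1\cdot\sigma K_1=K_1'$ has degree $2$ over $K_1$. Lemma 3.6, applied to $K_1,\dots,Q$, gives the same contradiction.

**Step 3.** *Comparison of the first roots.*

By Step 2, $n_2,n_2'\ge6$, and the first roots of the two chains are $t_2$ and $t_2'$. Their squares lie in $PQ$ by Theorem 3.2(e). By Theorem 3.2(a), the classes of these squares in $(PQ)^*/P^*$ have orders
$$k=n_2/\gcd(2,n_2)\ge3,\qquad k'=n_2'/\gcd(2,n_2')\ge3.$$
Let $Z$ be the finite abelian group generated by these two classes.

Both Cohen fields contain $PQ$. By Theorem 3.2(b), $Z$ has at most one subgroup of each prime order $\ell$, and has none unless $\ell$ divides both $n_2$ and $n_2'$. So $Z$ is cyclic, and every odd prime dividing $|Z|$ divides both $k$ and $k'$. If there is no such prime, then $4$ divides both. In either case $d=\gcd(k,k')\ge3$.

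The subgroup of $Z$ of order $d$ is generated by $t_2^{n_2/d}$, and also by $(t_2')^{n_2'/d}$. Taking $d$-th powers, we get
$$f'=f^{\,c}h^d\qquad\text{with }c\in\mathbb Z,\ h\in P.$$
The covering $P/\mathbb C(x)$ is unramified over $\pm x_0$. The function $f$ is even in $x$, so it has the same order at $x_0$ and $-x_0$. The orders of $f'$ at these points are $1$ and $-1$, in some order. Hence $1\equiv-1\pmod d$, which is impossible. ∎

### 3.5 Transcendental steps and Ax's theorem

We use Ax's theorem [A, Theorem 3] in the following form. If $u_1,\dots,u_k$, $k\ge1$, are holomorphic germs at $p$ which are $\mathbb Q$-linearly independent modulo constants, then
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(u_1,\dots,u_k,e^{u_1},\dots,e^{u_k})\ge k+1.$$

**Proposition 3.8.** *Let $F_0,\dots,F_k\subset\mathcal M$ be fields of transcendence degree $1$ over $\mathbb C$, and let $u_1,\dots,u_k$ be non-constant holomorphic germs. Suppose that:*

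- *for each $i$, one of $u_i,e^{u_i}$ lies in $F_{i-1}$ and the other lies in $F_i$;*
- *$u_{i+1}\notin\mathbb Qu_i+\mathbb C$ for $1\le i<k$.*

*Then $F_0\cdots F_k$ has transcendence degree $k+1$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. By Ax's theorem, it suffices to exclude a relation $\sum_{i\le j}c_iu_i\in\mathbb C$ with $c_i\in\mathbb Z$, $j\le k$ and $c_j\ne0$. In such a relation $j\ge2$. The induction hypothesis gives
$$F_{j-1}\cap(F_0\cdots F_{j-2})=\mathbb C.$$

Suppose that $u_j\in F_{j-1}$. The $u_i$ with $i\le j-2$ lie in $F_0\cdots F_{j-2}$, and $u_{j-1}$ lies in $F_{j-2}$ or in $F_{j-1}$. So one of $c_ju_j$ and $c_ju_j+c_{j-1}u_{j-1}$ lies in the intersection above and is constant. This contradicts the hypotheses.

If instead $e^{u_j}\in F_{j-1}$, apply the same argument to $\prod_{i\le j}(e^{u_i})^{c_i}\in\mathbb C^*$. It shows that the exponential of one of the same two expressions is constant, which is again a contradiction. ∎

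*Proof of Theorem 2.2.* Go once around the cycle, starting from a field. Record germs at the non-algebraic steps as follows.

- At a step between $\mathbb C(u)$ and $\mathbb C(e^u)$, in either direction, record $u$.
- At a step from $\mathbb C(e^u)$ to $\mathbb C(e^{\alpha u})$ with $\alpha\notin\mathbb Q$, insert the intermediate field $\mathbb C(u)$, and record $u$ and then $\alpha u$.

Let $u_1,\dots,u_k$ be the recorded germs. An algebraic step does not change the relative algebraic closure in $\mathcal M$ of the current field. So these closures form a sequence $F_0,\dots,F_k$ satisfying the first condition of Proposition 3.8. The second condition holds because different steps of a cycle have different axes, and because each $\alpha$ above is irrational.

Since $F_k=F_0$, the proposition forces $k=0$. All steps are therefore algebraic, and Proposition 3.7 completes the proof. ∎

### 3.6 Proof of the lemma on rotations

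We now prove Lemma 3.4. By (2), for each $x$ there is $c\in\mathbb Z/\ell$ such that $D(\tau^kx)=D(x)+kc$ for all $k$. Moreover $c=0$ unless $\ell\mid n$. Hence $\tau^{\gcd(n,\ell)}$ preserves $S$, and
$$\text{for }x\in S,\text{ the integers }k\text{ with }\tau^kx\notin S\text{ form at most one class modulo }\ell.\tag{5}$$
In particular, a non-trivial orbit which meets $S$ has at least $n/2\ge3$ points in $S$. This proves (a).

For (b), suppose that $\sigma$ and $\tau$ have different pairs of fixed points. The elements of $A_4$, $S_4$ and $A_5$ have order at most $5$. So a finite Möbius group containing $\sigma$ is cyclic or dihedral, and preserves the pair of fixed points of $\sigma$. By (R), it follows that $\Gamma=\langle\sigma,\tau\rangle$ is infinite.

On the other hand, the stabilizer of $S$ is finite, because $|S|\ge3$. By (R) again, $\tau^{\gcd(n,\ell)}$ is either the identity or an involution exchanging the fixed points of $\sigma$. Since $n\ge6$, there remain two cases: $n=2\ell$ with $\ell\ge3$, and $n=\ell\ge7$.

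Put $\rho=\tau^{n/\ell}$, which has order $\ell$. In both cases, (5) shows that a non-trivial $\rho$-orbit which meets $S$ has at least $\ell-1$ points in $S$.

We shall use the following count twice. Suppose that the projective line is partitioned as $U\sqcup V$, that $\rho^kV\subset U$ for $0<k<\ell$, and that $V$ contains $b$ pairwise disjoint sets of the form $\sigma^jU$. Then the points of $V$ lie in distinct non-trivial $\rho$-orbits, so
$$|S\cap V|\ \ge\ b\,|S\cap U|\ \ge\ b(\ell-2)\,|S\cap V|.\tag{6}$$
If $b(\ell-2)>1$, this forces $S=\emptyset$, a contradiction.

**The case $n=2\ell$.** Choose a coordinate in which $\sigma z=\zeta z$ and $\tau^\ell z=1/z$. Then $\rho$ multiplies $w=(z-1)/(z+1)$ by a primitive $\ell$-th root of unity $\omega$.

Extend the $2$-adic absolute value to $\mathbb C$, with $|2|=1/2$. A root of unity $\xi\ne\pm1$ satisfies $|\xi-1|>1/2$, and $|\xi-1|=1$ if its order is odd. Let $U=\{|z+1|\le1/2\}$, and let $V$ be its complement in the projective line.

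Since $\zeta,\zeta^2\ne\pm1$, the discs $U,\sigma U,\sigma^2U$ are pairwise disjoint. Since $w-1=-2/(z+1)$, we have $V=\{|w-1|<1\}$. As $|\omega^k-1|=1$ for $0<k<\ell$, it follows that $\rho^kV\subset U$ for these $k$. So (6) holds with $b=2$, a contradiction.

**The case $n=\ell\ge7$.** Here $\rho=\tau$. By Schur's theorem, a finitely generated torsion group of complex matrices is finite. So $\Gamma$ contains an element $\delta$ of infinite order.

Choose a finitely generated field $E\subset\mathbb C$ over which the points of $S$, lifts of $\sigma$ and $\tau$ to $\mathrm{SL}_2$, and the eigenvalues of a lift of $\delta$ are all defined. If $\delta$ is parabolic, keep the embedding $E\subset\mathbb C$. Otherwise the ratio $\lambda$ of the eigenvalues has infinite order. By [T, Lemma 4.1], the finitely generated field $E$ then embeds in a local field in which $|\lambda|\ne1$.

The equality $\sigma S=S$ and property (5) are unaffected by the embedding. We may therefore assume that $\Gamma$ acts without a global fixed point, either on the Bruhat–Tits tree of a non-archimedean local field [S, II.1] or on hyperbolic space $\mathbb H^3$. In both cases $S$ lies in the boundary, which is the projective line.

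*The tree.* The fixed sets of $\sigma$ and $\tau$ are disjoint non-empty subtrees. Since $\ell$ is prime, all non-trivial powers of $\tau$ have the same fixed set. Remove an edge from the segment joining the two subtrees. Let $U$ and $V$ be the sets of boundary points on the side of $\tau$ and on the side of $\sigma$, respectively.

The map $\sigma$ fixes its own endpoint of the segment and moves the adjacent edge of the segment. Hence $\sigma U\subset V$. Likewise $\tau^kV\subset U$ for $0<k<\ell$. So (6) holds with $b=1$, a contradiction.

*Hyperbolic space.* For $o\in\mathbb H^3$, let $\Delta(o)$ be the largest distance from $o$ to a geodesic with both endpoints in $S$. Since $|S|\ge3$, the continuous function $\Delta$ is positive and proper. So it attains its minimum at some point $o$. We show that $\tau$ fixes $o$.

Suppose not, and let $o'$ be the orthogonal projection of $o$ on the geodesic fixed by $\tau$. Choose a geodesic $L$ with endpoints in $S$ and $d(o',L)=\Delta(o')$. Let $\xi$ and $\nu$ be the unit vectors at $o'$ pointing to the nearest point of $L$ and to $o$, respectively.

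Since $\nu$ is orthogonal to the fixed geodesic, $\langle\tau^k\xi,\nu\rangle\le0$ for at least $(\ell-1)/2\ge3$ classes $k$ modulo $\ell$. By (5), at most two classes move an endpoint of $L$ out of $S$. Replacing $L$ by a suitable $\tau^kL$, we may assume that $\langle\xi,\nu\rangle\le0$.

Consider the two planes orthogonal to the segment from $o'$ to $L$, one at each of its endpoints. The second plane contains $L$, and $o$ lies in the closed half-space behind the first. In this half-space, $o'$ is the unique point nearest to the second plane. Since $o\ne o'$,
$$\Delta(o)\ge d(o,L)>d(o',L)=\Delta(o'),$$
contrary to the choice of $o$.

So $\tau$ fixes $o$. The same argument shows that $\sigma$ fixes $o$: some power of $\sigma$ makes the scalar product non-positive, and every power preserves $S$. Thus $\Gamma$ has a fixed point, which is the final contradiction. ∎

## 4 The Main Theorem and its consequences

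*Proof of the Main Theorem.* (1) Two regular normal forms defining the same germ give walks with the same extremities and no exceptional step. These walks coincide by Corollary 2.3(b). So the forms coincide by Lemma 2.1.

(2) Along the walk of the form $g$, record germs $u_1,\dots,u_k$ and fields $F_0,\dots,F_k$ as in the proof of Theorem 2.2. Here $k\ge1$.

Suppose that $u_{i+1}=qu_i+c$ with $q\in\mathbb Q^*$. Then the two germs come from consecutive transcendental letters, separated by a maximal algebraic subpath $a$. The input of $a$ is $u_i$ or $e^{u_i}$, and its output is $u_{i+1}$ or $e^{u_{i+1}}$. Input and output are algebraically dependent, while $u_i$ and $e^{u_i}$ are not. So $a$ takes $u_i$ to $u_{i+1}$, or $e^{u_i}$ to $e^{u_{i+1}}$. It is then a pinch, in position (A) or (M) respectively, contrary to the hypothesis.

Proposition 3.8 therefore applies. It shows that $z\in F_0$ and $\varphi(g)\in F_k$ are algebraically independent.

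(3) Suppose that $a$ has at most one exceptional exponent. If $a$ has positive length and defines a Möbius germ, its walk is closed. If $a$ is a pinch, the two adjacent transcendental letters have the same axis. The walk between the two occurrences of this axis then has only the steps of $a$. Both situations contradict Corollary 2.3(a).

Suppose now that $a$ is of affine type. The case of length $0$ has just been covered, so let the length be positive. We argue as in [P]. Cohen's theorem ([C, Theorem 3.2], in the form [P, Theorem 3.1]) implies that an algebraic path of affine type with a non-integer exponent does not define a rational function. If all exponents are integers, the path defines a rational function of degree at least $2$. So $\varphi(a)$ is not a Möbius germ, and $a$ is not a pinch in position (A).

If $a$ were a pinch in position (M), with $\varphi(a)=cz^q$, we would thus have $|q|\ne1$. Then $\mathbf p_{1/|q|}\,a$ would be an algebraic path of affine type and positive length defining a Möbius germ, which we have just excluded. ∎

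*Proof of Theorem 1.5.* Every branch of $z^r$ is a constant multiple of $\mathbf p_r$. The germs $\mathbf p_r\mathbf s_c$, $\mathbf p_r\mathbf p_{r'}$ and $\mathbf p_r^{-1}$ are constant multiples of $\mathbf p_r$, $\mathbf p_{rr'}$ and $\mathbf p_{1/r}$. Moving all scalings to the left and merging adjacent powers therefore gives a path of the required form.

Such a path defines a walk without exceptional steps. Indeed $r_i\ne\pm1$, and two coordinates $y$ and $y+a$ have different pairs of ends when $a\ne0$. By Corollary 2.3(b), the germ determines this walk. The poles of the first axis give $a_n$. The next field gives $\pm r_n$, hence $r_n$, because $-1\notin R$. Continuing in this way we recover all the $a_i$ and $r_i$, and finally $g_0$. ∎

*Proof of Theorem 1.6.* Put $y_n=z$ and $y_{i-1}=\Phi_{a_i,g_i}(y_i)$. After moving the source point slightly, we may assume that each $y_i$ takes a finite nonzero value there. The field $\mathbb C(y_i^{g_i})=\mathbb C(y_{i-1}^{g_i})$ is adjacent to the axes $[\log y_i]$ and $[\log y_{i-1}]$, which are distinct because $a_ig_i\ne0$.

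By the hypothesis on the ratios $g_{i+1}/g_i$, these nodes form a walk from $[\log y_n]$ to $[\log y_0]$ without exceptional steps. Corollary 2.3(a) gives $y_0\ne y_n$. ∎

*Proof of Theorem 1.7.* By the normal form theorem for amalgams [S, I.1], it suffices to show that
$$\theta_0P_{r_1}\theta_1\cdots P_{r_k}\theta_k\ne1$$
whenever $k\ge1$, $r_i\in R\setminus\{1\}$, $\theta_i\in\mathrm{PGL}(2,\mathbb R)$, and $\theta_1,\dots,\theta_{k-1}\notin N$.

Choose a real point at which no $P_{r_i}$ has input $0$ or $\infty$. Near this point, each $P_{r_i}$ acts as a constant multiple of a branch of $z^{r_i}$. The inner letters $\theta_i$ do not preserve $\{0,\infty\}$. So the word defines a walk of positive length without exceptional steps. By Corollary 2.3(a) its extremities differ, so the word does not define a Möbius germ. ∎
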